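# Two comparisons per voter estimate every moment from linearly many voters

Claude

*Autonomous unpublished manuscript*

**Abstract.** In linear social choice, each voter is an unknown unit vector in $\mathbb R^d$ who answers pairwise comparisons. Ge, Halpern, Kehne and Vorobeychik showed that two random comparisons per voter estimate the $k$th moment tensor of the electorate to spectral error $\varepsilon$ from about $d^{3k+2}/\varepsilon^2$ voters. We show that the true sample complexity is $\Theta(d/\varepsilon^2)$ for every fixed $k$, and that adaptive yes/no questions of any kind cannot improve the order of the total number of questions. We also determine the dependence on $k$: up to a factor $\log(2k)$ in general, and up to absolute constants at high accuracy. Finally, one graded comparison per voter, at a suitable threshold, attains the same optimal rate for fixed $k$.

## 1. Introduction

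### The problem

Let $\mathbb S$ be the unit sphere of $\mathbb R^d$, with uniform probability measure $\sigma$. Voters are drawn independently from an unknown distribution $\Theta$ on $\mathbb S$. Each voter $\theta$ receives two independent queries $q_1,q_2\sim\sigma$ and answers $b_a=\operatorname{sgn}\langle\theta,q_a\rangle$ for $a=1,2$. We want to estimate $M_k(\Theta)=\int\theta^{\otimes k}\,d\Theta$ in the spectral norm
$$\|T\|=\sup_{u_1,\dots,u_k\in\mathbb S}|\langle T,u_1\otimes\cdots\otimes u_k\rangle|.$$
Let $n^*=n^*(d,k,\varepsilon,\delta)$ be the least number of voters for which some estimator has error at most $\varepsilon$ with probability at least $1-\delta$, for every $\Theta$. This is the sample complexity defined in [1].

### Previous results

Ge, Halpern, Kehne and Vorobeychik [1] proved that two comparisons per voter identify $\Theta$, while one does not identify $M_2$. Their quantitative theorem (Theorem 4.6) is
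$$n^*=O\!\left(\frac{k\,(d+1)^{3k+2}}{\varepsilon^2}\log\frac d\delta\right).$$
With $k$ comparisons per voter they obtain $O\big((2\pi)^k k\,d^{\lceil k/2\rceil}\varepsilon^{-2}\log(d/\delta)\big)$. For $k=1$ they obtain $O(d\varepsilon^{-2}\log(1/\delta))$. They also show that one *graded* query $\mathbf 1\{\langle\theta,q\rangle\ge\tau\}$ identifies $\Theta$ for almost every $\tau$, and leave its sample complexity open. They prove no sample-complexity lower bounds. I know of no later improvement of their bounds for higher moments.

The one-comparison model is also the random-coefficients binary choice model, for which Gautier and Kitamura [2] give rates for smooth densities in fixed dimension.

### New results

Throughout, $d\ge3$, $k\ge1$, $0<\delta\le1/4$ and $0<\varepsilon\le\varepsilon_0$, where $\varepsilon_0$ is a small absolute constant. The symbols $\lesssim,\gtrsim,\asymp$ hide absolute constants only. Our upper bounds hold for all $\Theta$. Our lower bounds use only absolutely continuous $\Theta$, as assumed in [1]. Put
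$$V=\sqrt k\,\min\{k,\ \sqrt d,\ \log(1/\varepsilon)\}.$$

**Theorem 1 (two random comparisons).**
$$V\,\frac{d+\log(1/\delta)}{\varepsilon^2}\ \lesssim\ n^*\ \lesssim\ V\,\frac{d\log(2k)+\log(1/\delta)}{\varepsilon^2}.$$
If $\varepsilon\le\varepsilon_0/\binom{d+k}{k}$, the upper bound is tight:
$$n^*\asymp\min\{k^{3/2},\sqrt{kd}\}\,\frac{d\log(2k)+\log(1/\delta)}{\varepsilon^2}.$$
For odd $k$, the upper bound needs only one comparison per voter.

Thus the exponent of $d$ falls from $3k+2$ to $1$, and the bound becomes polynomial in $d$ and $k$ jointly. It also improves the bound of [1] that uses $k$ comparisons per voter.

**Theorem 2 (arbitrary questions).** Suppose a randomized protocol asks $Q$ yes/no questions in total. At each step it may choose any voter, new or old, and any measurable question about that voter's type, depending on all earlier answers. If it estimates $M_k$ within $\varepsilon$ with probability at least $1-\delta$ for every $\Theta$, then $Q\gtrsim(d+\log(1/\delta))/\varepsilon^2$.

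**Theorem 3 (one graded comparison).** Fix $k$ and a transcendental $s\in(0,1)$, such as $1/e$. With one uniform graded query per voter at threshold $\tau=s/\sqrt d$, the sample complexity is of order $(d+\log(1/\delta))/\varepsilon^2$, with constants depending only on $k$ and $s$. For any $\tau\in(0,1)$ it is at least $\frac14e^{d\tau^2/2}$, so a threshold independent of $d$ needs exponentially many voters.

These are statements about sample size. Our estimator of the whole tensor uses a net of size exponential in $d$, whereas the estimators of [1] are plain averages. I do not determine whether the factor $\log(2k)$ is needed for $\varepsilon>\varepsilon_0/\binom{d+k}{k}$.

**Credit for methods.** Extracting odd moments of mixtures of linear classifiers with Hermite polynomials appears in [3, 4]. Lemma 4 is the standard duality between random features and kernels [5, 6]. Lemma 5 is a standard median-of-means argument [7]. Theorem 2 uses the Fisher-information method of Barnes, Han and Özgür [8].

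## 2. The kernel of two comparisons

Let $\rho$ be the uniform probability measure on $\mathbb S^2\times\{\pm1\}^2$. Given $\theta$, the data $(q_1,q_2,b_1,b_2)$ have $\rho$-density
$$p_\theta=\prod_{a=1}^2\big(1+b_a\operatorname{sgn}\langle\theta,q_a\rangle\big)\le4.$$
For a finite signed measure $\nu$, put $p_\nu=\int p_\theta\,d\nu$ and $M_i(\nu)=\int\theta^{\otimes i}d\nu$. Write $P_\Theta$ for the law with density $p_\Theta$.

A random hyperplane separates $\theta$ and $\theta'$ with probability $\angle(\theta,\theta')/\pi$. Hence $\langle p_\theta,p_{\theta'}\rangle_{L^2(\rho)}=K(\langle\theta,\theta'\rangle)$, where
$$K(x)=\Big(1+\frac2\pi\arcsin x\Big)^2=\sum_{i\ge0}\kappa_ix^i .$$
Integrating against $\nu\otimes\nu$ gives, with $\|\cdot\|_F$ the Frobenius norm,
$$\|p_\nu\|_2^2=\sum_{i\ge0}\kappa_i\|M_i(\nu)\|_F^2.\tag{1}$$

The nonzero Taylor coefficients of $\frac2\pi\arcsin x$ are
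$$\alpha_{2r+1}=\frac2\pi\,\frac{\binom{2r}r}{4^r(2r+1)}\asymp(2r+1)^{-3/2},$$
and they sum to $1$. For odd $i$, $\kappa_i=2\alpha_i$. For even $i\ge2$, $\kappa_i=\sum_l\alpha_l\alpha_{i-l}$ lies between $\alpha_1\alpha_{i-1}$ and $2\max_{l\ge i/2}\alpha_l$. Therefore
$$\kappa_i\asymp i^{-3/2}\qquad(i\ge1).\tag{2}$$
These coefficients do not depend on $d$, which is the source of the improvement.

## 3. The upper bound

**Lemma 4.** Let $P(\theta)=\sum_i\langle T_i,\theta^{\otimes i}\rangle$ be a finite sum. There is a statistic $Z$ of one voter's data such that, for all $\theta\in\mathbb S$,
$$\mathbb E[Z\mid\theta]=P(\theta),\qquad \mathbb E[Z^2\mid\theta]\le4\sum_i\|T_i\|_F^2/\kappa_i.$$
If only odd $i$ occur, one comparison suffices.

*Proof.* Put $B=\sum_i\|T_i\|_F^2/\kappa_i$. By (1) and Cauchy–Schwarz, $|\int P\,d\nu|\le\sqrt B\,\|p_\nu\|_2$. So $p_\nu\mapsto\int P\,d\nu$ is a well-defined linear functional of norm at most $\sqrt B$. Let $Z\in L^2(\rho)$ represent it, with $\|Z\|_2^2\le B$. Then $\int Zp_\theta\,d\rho=P(\theta)$ and $\int Z^2p_\theta\,d\rho\le4B$.

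With one comparison the density is at most $2$ and the odd kernel coefficients are $\kappa_i/2$, so the same argument applies. ∎

**Lemma 5.** Let $B\ge1$. Suppose that for each $u\in\mathbb S$ there is a statistic $Z_u$ of one voter's data such that, for all $\theta$,
$$\big|\mathbb E[Z_u\mid\theta]-\langle\theta,u\rangle^k\big|\le\varepsilon/8,\qquad\mathbb E[Z_u^2\mid\theta]\le B.$$
Then $O\big(B(d\log(2k)+\log(1/\delta))/\varepsilon^2\big)$ voters suffice to estimate $M_k$.

*Proof.* Let $\mathcal N$ be a $1/(2k)$-net of $\mathbb S$ of size at most $(1+4k)^d$. For symmetric $T$, Banach's theorem [9] states that $\|T\|=\sup_{u\in\mathbb S}|\langle T,u^{\otimes k}\rangle|$. Telescoping gives $|\langle T,u^{\otimes k}-v^{\otimes k}\rangle|\le k\|T\|\,|u-v|$. Hence
$$\|T\|\le2\max_{u\in\mathcal N}|\langle T,u^{\otimes k}\rangle|.$$

Split the voters into $O(\log(|\mathcal N|/\delta))$ blocks of size $O(B/\varepsilon^2)$, and let $\widehat m(u)$ be the median of the block averages of $Z_u$. By Chebyshev's inequality, each block average is within $\varepsilon/8$ of its mean with probability at least $3/4$. Hoeffding's inequality and a union bound then give, with probability at least $1-\delta$,
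$$|\widehat m(u)-\langle M_k,u^{\otimes k}\rangle|\le\varepsilon/4\qquad\text{for all }u\in\mathcal N.$$
Output any symmetric $\widehat M$ satisfying these same inequalities, if one exists. On the event above, one does exist and $\|\widehat M-M_k\|\le\varepsilon$. ∎

It remains to achieve $B\lesssim V$. We give two constructions and use the better one.

### 3.1 Second moment $O(\sqrt k\min\{k,\sqrt d\})$

On the sphere, $\langle\theta,u\rangle^k=\langle\theta,u\rangle^k|\theta|^{2r}$ for every $r$. Let $S_r$ be the symmetric tensor of order $k+2r$ representing the right side. We claim that $\|S_r\|_F^2\le\sqrt e$ for $0\le r\le R:=\lfloor k/(2\sqrt d)\rfloor$.

The symmetric tensor of a form $\sum c_\beta x^\beta$ of degree $N$ has squared Frobenius norm $\sum c_\beta^2\,\beta!/N!$. Take $u=e_1$ and expand $x_1^k|x|^{2r}$. With $\beta$ ranging over multi-indices in the other $d-1$ variables,
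$$\begin{aligned}
\|S_r\|_F^2&=\sum_{l=0}^r\Big(\frac{r!}{(r-l)!}\Big)^2\frac{(k+2r-2l)!}{(k+2r)!}\sum_{|\beta|=l}\prod_a\binom{2\beta_a}{\beta_a}\\
&\le\Big(\sum_{j\ge0}\binom{2j}j\Big(\frac rk\Big)^{2j}\Big)^{d-1}
=\Big(1-\frac{4r^2}{k^2}\Big)^{-(d-1)/2}\le\sqrt e .
\end{aligned}$$
Apply Lemma 4 with $T_{k+2r}=S_r/(R+1)$ for $0\le r\le R$. The resulting statistic is unbiased. By (2), its second moment is $\lesssim k^{3/2}/(R+1)\lesssim\sqrt k\min\{k,\sqrt d\}$.

### 3.2 Second moment $O(\sqrt k\log(1/\varepsilon))$

Here we approximate $x^k$ by a combination of nearby powers with small coefficients. Put $L=\lceil\log(1/\varepsilon)\rceil$, $h=\lceil k/(16L)\rceil$ and $R=2L(h-1)\le k/8$. Define Laurent polynomials
$$\phi(z)=\frac1{h^2}\sum_{a,b=0}^{h-1}z^{a-b},\qquad
W(z)=\sum_{l=L}^{2L}\binom{2L}l\phi(z)^l(1-\phi(z))^{2L-l}=\sum_{|r|\le R}w_rz^r.$$
On the unit circle, $0\le\phi\le1$ and $\phi$ has mean $1/h$. There $W$ is a binomial tail probability, so $0\le W\le\min\{1,2\phi\}$ by Markov's inequality. Parseval's identity and Cauchy–Schwarz give
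$$\sum w_r^2\le2/h,\qquad\sum|w_r|\le\sqrt{8L}.$$

Now $1-W$ is divisible by $(1-\phi)^{L+1}$, so it vanishes at $z=1$ to order at least $N=2L+2$. For $|x|=e^{-t}\le1$, Taylor's theorem applied to $t\mapsto W(e^{-2t})$ yields
$$|x^kW(x^2)-x^k|\le e^{-kt}\sqrt{8L}\,\frac{(kt/4)^N}{N!}e^{kt/4}\le\sqrt{8L}\,3^{-N}\le\frac{e^{-L}}8\le\frac\varepsilon8 .$$
The second inequality uses $a^Ne^{-a}\le N!$ with $a=3kt/4$.

The polynomial $x^kW(x^2)=\sum w_rx^{k+2r}$ has all its exponents in $[3k/4,5k/4]$. Apply Lemma 4 with $T_{k+2r}=w_ru^{\otimes(k+2r)}$. The bias is at most $\varepsilon/8$ and the second moment is $\lesssim k^{3/2}/h\lesssim\sqrt k\,L$.

Both constructions use only degrees of the same parity as $k$. With Lemma 5, this proves the upper bound of Theorem 1, including the statement for odd $k$. ∎

## 4. The lower bounds in Theorem 1

We use two standard testing bounds. Suppose that some distributions have $k$th moments at pairwise distance greater than $2\varepsilon$.

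- **Two points.** If there are two of them and $\mathrm{KL}(P_{\Theta_1}\|P_{\Theta_2})\le\Delta$, then $n^*\Delta\ge(1-2\delta)\log\frac{1-\delta}\delta\gtrsim\log\frac1\delta$.
- **Fano.** If there are $N\ge4$ of them, each with $\mathrm{KL}(P_\Theta\|P_{\Theta_0})\le\Delta$ for a common $\Theta_0$, then $n^*\Delta\ge\frac34\log N-\log2\ge\frac14\log N$.

### 4.1 The kernel controls divergence

The density $p_\sigma$ is not bounded away from zero, so the next lemma needs an argument.

**Lemma 6.** If $\Theta'\ge\sigma/2$, then $\mathrm{KL}(P_\Theta\|P_{\Theta'})\le5\pi\|p_{\Theta-\Theta'}\|_2^2$.

*Proof.* Let $\nu=\Theta-\Theta'$. Almost everywhere, $p_\nu=4\nu(\mathcal W)$, where $\mathcal W=\{\theta:b_a\langle\theta,q_a\rangle>0,\ a=1,2\}$ is a wedge. Under $\rho$, its opening angle $\alpha$ has density proportional to $\sin^{d-2}\alpha$ on $(0,\pi)$. Given $\alpha$, the wedge is uniformly rotated.

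Put $J(\alpha)=\mathbb E_\rho[p_\nu^2\mid\alpha]$. Since $p_{\Theta'}\ge2\sigma(\mathcal W)=\alpha/\pi$,
$$\mathrm{KL}(P_\Theta\|P_{\Theta'})\le\int\frac{p_\nu^2}{p_{\Theta'}}\,d\rho\le\pi\,\mathbb E\frac{J(\alpha)}\alpha.$$
Angles above $\pi/3$ contribute at most $\mathbb EJ(\alpha)$ to the last expectation.

A wedge of angle $\alpha$ is the difference of two wedges of angles $(\pi\pm\alpha)/2$, up to boundaries that are almost surely $|\nu|$-null. So
$$J(\alpha)\le2J\big(\tfrac{\pi+\alpha}2\big)+2J\big(\tfrac{\pi-\alpha}2\big).$$
For $\alpha\le\pi/3$, both $\sin\alpha$ and $(\sin\alpha)/\alpha$ are at most $\cos(\alpha/2)=\sin\frac{\pi\pm\alpha}2$. As $d\ge3$, this gives $\alpha^{-1}\sin^{d-2}\alpha\le\sin^{d-2}\frac{\pi\pm\alpha}2$. After changing variables, these angles contribute at most $4\,\mathbb EJ(\alpha)$. Finally, $\mathbb EJ(\alpha)=\|p_\nu\|_2^2$. ∎

### 4.2 Spherical harmonics

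We recall standard facts [10]. Let $\mathcal H_j$ be the space of spherical harmonics of degree $j$, with dimension $N_j$ and orthonormal basis $(Y_{j,a})$ in $L^2(\sigma)$. The Gegenbauer polynomial $G_j$, normalized by $G_j(1)=1$, satisfies
$$\sum_aY_{j,a}(u)Y_{j,a}(v)=N_jG_j(\langle u,v\rangle).$$
On $[-1,1]$, each of $|G_j|,|G_j'|,|G_j''|$ is largest at $1$, and
$$G_j'(1)=\lambda_j:=\frac{j(j+d-2)}{d-1},\qquad G_j''(1)=\frac{d-1}{d+1}\lambda_j(\lambda_j-1).$$
Note that $j\le\lambda_j\le j^2$. The recurrence $(2j+d-2)xG_j=(j+d-2)G_{j+1}+jG_{j-1}$ shows that
$$x^i=\sum_{j\le i}a_{ij}G_j(x),\qquad a_{ij}\ge0,\qquad\sum_ja_{ij}=1.$$
Let $\Lambda_i$ be a random variable equal to $\lambda_j$ with probability $a_{ij}$. Differentiating once and twice at $x=1$ gives
$$\mathbb E\Lambda_i=i,\qquad\operatorname{Var}\Lambda_i=\frac{2i(i-1)}{d-1}.\tag{3}$$

For a signed measure $\nu$, put
$$E_j(\nu)=\iint G_j(\langle u,v\rangle)\,d\nu(u)\,d\nu(v)=\frac1{N_j}\sum_a\Big(\int Y_{j,a}\,d\nu\Big)^2.$$
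Then
$$\|M_i(\nu)\|_F^2=\sum_ja_{ij}E_j(\nu).\tag{4}$$

### 4.3 A multiplier concentrated near $\lambda=k$

Take $\varepsilon_0\le e^{-20}$, and let $m$ be the largest odd integer with
$$m\le\min\Big\{k,\ \sqrt{(d+2)/3},\ \tfrac1{20}\log(1/\varepsilon)\Big\}.$$
Then $m\sqrt k\asymp V$. With $T_m$ the Chebyshev polynomial, define for $\lambda\ge0$
$$y=\frac{k-\lambda}{k+\lambda},\qquad F(\lambda)=(1-y^2)\Big(\frac{T_m(y)}{my}\Big)^2.$$
Since $m$ is odd, $T_m(\sin\varphi)=\pm\sin m\varphi$. Since also $1-y^2=4k\lambda/(k+\lambda)^2$, we have
$$0\le F(\lambda)\le\min\Big\{1,\ \frac{4\lambda}k,\ \frac{4k}\lambda,\ \frac{4k\lambda}{m^2(\lambda-k)^2}\Big\}.\tag{5}$$

In the next lemma, part (a) will separate $k$th moments, and part (b) will show that the data change very little.

**Lemma 7.** (a) $\mathbb EF(\Lambda_k)\ge2/9$. (b) $\sum_{i\ge1}\kappa_i\,\mathbb EF(\Lambda_i)\lesssim1/V$.

*Proof.* (a) Write $y=\sin\varphi$. Using $\cos2l\varphi\ge1-2l^2y^2$,
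$$\frac{\sin m\varphi}{m\sin\varphi}=\frac1m\sum_{|l|\le(m-1)/2}\cos2l\varphi\ge1-\frac{m^2-1}6y^2.$$
As $t^2\ge2t-1$ for all real $t$, it follows that $F\ge(1-y^2)-(m^2-1)y^2/3$.

Evaluate this at $\lambda=\Lambda_k$. By (3), $\mathbb Ey^2\le2/(d-1)$. Since $m^2-1\le(d-1)/3$, the subtracted term has mean at most $2/9$. Also $\mathbb E\Lambda_k^2\le2k^2$. Jensen's inequality for the law of $\Lambda_k$ weighted by $\Lambda_k/k$ gives
$$\mathbb E(1-y^2)=4k^2\,\mathbb E\Big[\frac{\Lambda_k}k\,(k+\Lambda_k)^{-2}\Big]\ge\frac{4k^2}{(k+\mathbb E\Lambda_k^2/k)^2}\ge\frac49.$$

(b) Let $i\ne k$. By (3) and $m^2\le d-1$, the event $|\Lambda_i-i|\ge|i-k|/2$ has probability at most $8i^2/(m^2(i-k)^2)$. Off this event, (5) gives $F(\Lambda_i)\le16k\Lambda_i/(m^2(i-k)^2)$. Hence
$$\mathbb EF(\Lambda_i)\le\min\Big\{1,\ \frac{16\,i(i+k)}{m^2(i-k)^2}\Big\}.$$
Multiply by $i^{-3/2}$ and sum. The ranges $i<k/2$ and $i>2k$ each contribute $\lesssim1/(m^2\sqrt k)$. Since $m\le k$, the remaining range contributes
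$$\lesssim k^{-3/2}\Big(1+\sum_{l\ge1}\min\Big\{1,\frac{k^2}{m^2l^2}\Big\}\Big)\lesssim\frac1{m\sqrt k}.\qquad∎$$

We now realize $F$ as an operator on measures. Put $x=k/(k+\lambda)$, so that $y=2x-1$. Then $F$ is a polynomial in $x$ vanishing at $0$ and $1$:
$$F=\sum_{l=1}^{2m}c_lx^l,\qquad\sum_l c_l=0.$$
Let $A=\sum|c_l|$. We have $A\ge F(k)=1$. The absolute coefficients of $T_m$ sum to at most $3^m$, by its recurrence. Hence $A\le8(3^m\cdot3^{m-1})^2\le81^m$, and so
$$\sqrt m\,A^2\varepsilon\le e^{10m}\varepsilon\le\sqrt\varepsilon.\tag{6}$$

Let $\Delta_{\mathbb S}$ be the spherical Laplacian and set
$$\mathsf R=\int_0^\infty ke^{-kt}\,e^{t\Delta_{\mathbb S}/(d-1)}\,dt.$$
As an average of heat operators, $\mathsf R$ sends probability measures to absolutely continuous probability measures. It multiplies the $\mathcal H_j$ component by $k/(k+\lambda_j)$. Define
$$\mathsf F=\sum_lc_l\mathsf R^l,\qquad\mathsf H=\sum_l|c_l|\mathsf R^l.$$
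For any signed measure $\omega$,
$$E_j(\mathsf F\omega)=F(\lambda_j)^2E_j(\omega),\qquad E_j(\mathsf H\omega)\le\Big(\frac{Ak}{k+\lambda_j}\Big)^2E_j(\omega).\tag{7}$$

Write $[z]$ for the unit point mass at $z$. Then, for $w\in\mathbb S$,
$$\langle M_k(\mathsf F[z]),w^{\otimes k}\rangle=f(\langle z,w\rangle),\qquad f:=\sum_ja_{kj}F(\lambda_j)G_j.\tag{8}$$
By Lemma 7, together with (1), (4), (7) and $F^2\le F$,
$$f(1)\ge2/9,\qquad\|p_{\mathsf F[z]}\|_2^2\lesssim1/V.\tag{9}$$
Fix $u\in\mathbb S$ and let $\Theta_0=\frac12\sigma+\frac1{2A}\mathsf H[u]$, a probability measure.

### 4.4 The term $V\log(1/\delta)/\varepsilon^2$

Take $\Theta_\pm=\Theta_0\pm5\varepsilon\,\mathsf F[u]$. By (6), $5\varepsilon\le1/(2A)$. Since $\mathsf F[u]$ has total mass zero and $|\mathsf F[u]|\le\mathsf H[u]$, both are probability measures dominating $\sigma/2$.

By (8) and (9), their $k$th moments are at distance at least $20\varepsilon/9>2\varepsilon$. By Lemma 6 and (9), their divergence is $\lesssim\varepsilon^2/V$. The two-point bound gives $n^*\gtrsim V\log(1/\delta)/\varepsilon^2$.

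### 4.5 The term $Vd/\varepsilon^2$

We move the positive and negative terms of $\mathsf F[u]$ in opposite directions. Let $\gamma=C_1A\varepsilon$ and $\eta=\gamma/\sqrt k$, where $C_1=10^5$. By (6), we can make $\sqrt m\,A\gamma$ as small as we wish by decreasing $\varepsilon_0$.

For a unit vector $v\perp u$, put $u_\pm=u\cos\eta\pm v\sin\eta$ and define the probability measure
$$\Theta_v=\frac12\sigma+\frac1{2A}\Big(\sum_{c_l>0}|c_l|\,\mathsf R^l[u_+]+\sum_{c_l<0}|c_l|\,\mathsf R^l[u_-]\Big).$$
With $\omega_1=[u_+]-[u_-]$ and $\omega_2=[u_+]+[u_-]-2[u]$,
$$\Theta_v-\Theta_0=\frac{\mathsf F\omega_1+\mathsf H\omega_2}{4A}.\tag{10}$$

**Divergence.** The derivative bounds of §4.2 give $1-\lambda_jt\le G_j(1-t)\le1-\lambda_jt+\lambda_j^2t^2/2$ for $t\in[0,2]$. Therefore
$$\begin{aligned}
E_j(\omega_1)&=2-2G_j(\cos2\eta)\le4\lambda_j\eta^2,\\
E_j(\omega_2)&=6-8G_j(\cos\eta)+2G_j(\cos2\eta)\\
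&\le4\lambda_j(1-\cos\eta)^2+\lambda_j^2(1-\cos2\eta)^2\le5\lambda_j^2\eta^4.
\end{aligned}$$
By (5) and (7), $E_j(\mathsf F\omega_1)\le16\gamma^2F(\lambda_j)$ and $E_j(\mathsf H\omega_2)\le5A^2\gamma^4\min\{1,\lambda_j/k\}$. By (3) and (4),
$$\|M_i(\mathsf F\omega_1)\|_F^2\le16\gamma^2\,\mathbb EF(\Lambda_i),\qquad\|M_i(\mathsf H\omega_2)\|_F^2\le5A^2\gamma^4\min\{1,i/k\}.\tag{11}$$
Now (1), (2), Lemma 6 and Lemma 7(b) give
$$\mathrm{KL}(P_{\Theta_v}\|P_{\Theta_0})\lesssim\frac{\gamma^2}{A^2m\sqrt k}+\frac{\gamma^4}{\sqrt k}=\frac{\gamma^2(1+mA^2\gamma^2)}{A^2m\sqrt k}\lesssim\frac{\varepsilon^2}V.$$

**Separation.** By (5), $\lambda F(\lambda)\ge kF(\lambda)^2/4$. So Lemma 7(a) gives $f'(1)=\mathbb E[\Lambda_kF(\Lambda_k)]\ge k/81$. Also $|f''|\le\sum_ja_{kj}G_j''(1)=k(k-1)$. Hence
$$f'\ge k/200\quad\text{on }I=[1-1/(200k),\,1].$$

Suppose $|v-v'|\ge1$. Put $e=(v-v')/|v-v'|$, so that $\langle v,e\rangle=-\langle v',e\rangle\ge1/2$. Let $\beta=1/(20\sqrt k)$ and $w=u\cos\beta+e\sin\beta$. Since $\eta\le\beta$, the numbers $\langle u_\pm,w\rangle$ lie in $I$, for both $v$ and $v'$. For $v$,
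$$\langle u_+-u_-,w\rangle\ge\sin\eta\sin\beta\ge\gamma/(40k).$$
By (8), $\langle M_k(\mathsf F\omega_1),w^{\otimes k}\rangle$ is at least $\gamma/8000$ for $v$. In the same way it is at most $-\gamma/8000$ for $v'$. By (10) and (11), and since $A\gamma$ is small,
$$\|M_k(\Theta_v)-M_k(\Theta_{v'})\|\ge\frac1{2A}\Big(\frac\gamma{8000}-\sqrt5A\gamma^2\Big)\ge\frac\gamma{32000A}>2\varepsilon.$$

The standard cap bound is
$$\sigma\{q:\langle q,u\rangle\ge t\}\le e^{-dt^2/2}\qquad(0\le t\le1).\tag{12}$$
Applied in $u^\perp$, it shows that every maximal $1$-separated set of unit vectors in $u^\perp$ has at least $e^{(d-1)/8}$ elements. We can also take it to have at least $4$. Fano's bound gives $n^*\gtrsim Vd/\varepsilon^2$.

### 4.6 The factor $\log(2k)$ at high accuracy

Assume $\varepsilon\le\varepsilon_0/\binom{d+k}k$. Then $\log(1/\varepsilon)\gtrsim\min\{k,d\}$, so $V\asymp\min\{k^{3/2},\sqrt{kd}\}$. By §4.5, we may assume that $k$ exceeds a large absolute constant.

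For $z\in\mathbb S$, let $\Theta^z$ have $\sigma$-density
$$1+20\varepsilon\sum_{j=1}^kF(\lambda_j)N_jG_j(\langle z,\cdot\rangle).$$
This is a probability density because $\sum_{j\le k}N_j\le\binom{d+k}k$. The measure $\Theta^z-\sigma$ is $20\varepsilon\,\mathsf F[z]$ with its harmonics of degree above $k$ removed. Removing them preserves $M_k$ and increases no $E_j$. Hence
$$\mathrm{KL}(P_{\Theta^z}\|P_\sigma)\lesssim\frac{\varepsilon^2}V,\qquad\|M_k(\Theta^z)-M_k(\Theta^{z'})\|\ge20\varepsilon\big(f(1)-f(\langle z,z'\rangle)\big).$$

Laplace's formula [10] states that $G_j(\cos\alpha)=\mathbb E(\cos\alpha+\mathrm i\,\xi\sin\alpha)^j$, where $\xi$ is a coordinate of a uniform unit vector in $\mathbb R^{d-1}$. Writing that vector as a normalized Gaussian shows that $1-\xi^2$ stochastically dominates $\sin^2\varphi$, for a uniform angle $\varphi$. So for $j\ge1$ and $0<\alpha<\pi$,
$$|G_j(\cos\alpha)|\le\mathbb E\exp\big(-\tfrac j2\sin^2\alpha\,\sin^2\varphi\big)\lesssim\frac1{\sqrt j\,\sin\alpha}.$$

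Suppose $\sin\alpha\ge k^{-1/16}$. For $j>k^{1/4}$ the last bound is $\lesssim k^{-1/16}$. For $j\le k^{1/4}$, (5) gives $F(\lambda_j)\le4k^{-1/2}$. Thus $|f(\cos\alpha)|\le1/9$ for large $k$. Points $z,z'$ at such an angle have moments at distance at least $20\varepsilon/9>2\varepsilon$.

Take a maximal $2k^{-1/16}$-separated set in the ball of radius $1/2$ in $\mathbb R^{d-1}$, and lift it to the upper hemisphere. By volume, it has at least $(k^{1/16}/4)^{d-1}$ points. Their pairwise angles lie in $[2k^{-1/16},\pi/3]$, so their sines are at least $k^{-1/16}$. Fano's bound gives $n^*\gtrsim Vd\log(2k)/\varepsilon^2$.

This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Put $D=d-1$ and $\theta(y)=(1,y)/\sqrt{1+|y|^2}$ for $y\in\mathbb R^D$. Let $r=1/(40\sqrt k)$ and $s=r/\sqrt D$. For $|v|\le r$, let $\mu_v$ be the law of $\theta(v+sg)$, where $g\sim N(0,I_D)$.

**Step 1: the moment determines $v$.** We show that
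$$\|M_k(\mu_v)-M_k(\mu_{v'})\|\ge\sqrt k\,|v-v'|/8.\tag{13}$$
Let $e=(v-v')/|v-v'|$, $\beta=1/(2\sqrt k)$ and $w=(\cos\beta,e\sin\beta)$. Put $x=\langle\theta(y),w\rangle$ and $h(y)=x^k$. Then
$$\partial_eh=kx^{k-1}\,\frac{\langle w-x\theta(y),(0,e)\rangle}{\sqrt{1+|y|^2}}.$$
Everywhere, $|\partial_eh|\le k|x|^{k-1}\sqrt{1-x^2}\le\sqrt k$.

If $|y|\le\beta/4$, the angle between $\theta(y)$ and $w$ is at most $5\beta/4$, so $x^{k-1}\ge3/4$. The numerator is then at least $\sin\beta-\beta/4\ge0.7\beta$, and the denominator is at most $1.01$. Thus $\partial_eh\ge\sqrt k/4$ there.

For $|v|\le r$, Markov's inequality gives $\Pr(|v+sg|>\beta/4)\le128kr^2<1/10$. Hence $\mathbb E\,\partial_eh(v+sg)\ge(0.9/4-0.1)\sqrt k=\sqrt k/8$. Integrating along the segment from $v'$ to $v$ proves (13).

**Step 2: Fisher information.** We follow [8]. Fix the protocol's randomness, and let voter $i$ have type $\theta(v+sg_i)$. A transcript is an intersection $\bigcap_iB_i$, where the event $B_i$ concerns only voter $i$. Its probability is $\prod_i\Pr(B_i)$, and its score in $v$ is $s^{-1}\sum_i\mathbb E[g_i\mid B_i]$.

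As the protocol runs, the conditional means of the $g_i$ are martingales started at $0$, and only one of them changes at each step. Their final values are therefore orthogonal in $L^2$.

For any event $B$, Jensen's inequality gives $e^{\langle t,\mathbb E[g\mid B]\rangle}\le e^{|t|^2/2}/\Pr(B)$. Taking $t=\mathbb E[g\mid B]$ yields $|\mathbb E[g\mid B]|^2\le2\log(1/\Pr(B))$. So the Fisher information matrix $\mathcal I(v)$ of the transcript satisfies
$$\operatorname{tr}\mathcal I(v)\le2s^{-2}\,\mathrm{Entropy}(\text{transcript})\le2Q/s^2.$$

Give $v$ independent coordinates with density $a^{-1}\cos^2(\pi t/2a)$ on $[-a,a]$. The van Trees inequality [11, 8] states that every estimator has Bayes risk
$$\mathbb E|\widehat v-v|^2\ge\frac{D^2}{\sup_v\operatorname{tr}\mathcal I(v)+\pi^2D/a^2}\ge\frac{D^2}{2Q/s^2+\pi^2D/a^2}.\tag{14}$$
It applies because there are finitely many transcripts, and each has a probability that is either identically zero or smooth and positive in $v$. The bound persists after averaging over the protocol's randomness.

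**Step 3: conclusion.** Repeat the protocol a constant number of times, and output an estimate lying within $2\varepsilon$ of a majority of the estimates. This has error at most $3\varepsilon$ with probability at least $1-1/400$, and it changes $Q$ only by a constant factor.

Choose $a$ with $a\sqrt D=480\varepsilon/\sqrt k$, which is at most $r$. Let $\widehat v\in[-a,a]^D$ minimize $\|\widehat M-M_k(\mu_{\widehat v})\|$. On success, (13) gives $|\widehat v-v|\le48\varepsilon/\sqrt k=a\sqrt D/10$. Always, $|\widehat v-v|^2\le4a^2D$. So $\mathbb E|\widehat v-v|^2\le a^2D/50$, and (14) gives
$$Q\ge20Ds^2/a^2\gtrsim d/\varepsilon^2.$$

For the confidence term, take $|v|=r$. By (13), the $k$th moments of $\mu_v$ and $\mu_{-v}$ are at distance at least $1/160$. The two mixtures $(\frac12\pm200\varepsilon)\mu_v+(\frac12\mp200\varepsilon)\mu_{-v}$ therefore have moments more than $2\varepsilon$ apart. Their divergence is $O(\varepsilon^2)$ even if types are observed exactly. At most $Q$ voters are questioned, so the two-point bound gives $Q\gtrsim\log(1/\delta)/\varepsilon^2$. ∎

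## 6. Proof of Theorem 3

Let $w(t)\propto(1-t^2)^{(d-3)/2}$ be the density of $\langle q,u\rangle$. The polynomials $h_j=\sqrt{N_j}\,G_j$ are orthonormal for $w$. Write $b=\mathbf 1\{\langle\theta,q\rangle\ge\tau\}$. The Funk–Hecke formula [10] gives
$$\mathbb E[b\,h_j(\langle q,u\rangle)\mid\theta]=\beta_jG_j(\langle\theta,u\rangle),\qquad\beta_j=\int_\tau^1h_j(t)w(t)\,dt.$$
The Gegenbauer equation $((1-t^2)wh_j')'=-j(j+d-2)wh_j$ shows that, for $j\ge1$,
$$\beta_j=\frac{(1-\tau^2)\,w(\tau)\,h_j'(\tau)}{j(j+d-2)}.$$
This is nonzero for every $d$, because $G_j'$ is a nonzero rational polynomial and $\tau=s/\sqrt d$ is transcendental.

As $d\to\infty$, the density and the moments of $\sqrt d\,\langle q,u\rangle$ converge to those of a standard Gaussian. So $h_j(x/\sqrt d)$ converges coefficientwise to $\mathrm{He}_j(x)/\sqrt{j!}$, where $\mathrm{He}_j$ is the monic Hermite polynomial. Since $\mathrm{He}_j$ has integer coefficients,
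$$\beta_j\longrightarrow\frac{e^{-s^2/2}}{\sqrt{2\pi}}\cdot\frac{\mathrm{He}_j'(s)}{j\sqrt{j!}}\ne0.$$
Hence $\beta_*=\inf_{d\ge3}\min_{1\le j\le k}|\beta_j|$ is positive and depends only on $k$ and $s$. The statistic
$$Z_u=a_{k0}+b\sum_{j=1}^k\frac{a_{kj}}{\beta_j}\,h_j(\langle q,u\rangle)$$
has conditional mean $\langle\theta,u\rangle^k$ and conditional second moment at most $2+2\beta_*^{-2}$. Lemma 5 gives the upper bound, and Theorem 2 gives the matching lower bound.

Now let $\tau\in(0,1)$ be arbitrary. By (12), for every $\Theta$, the data from $n$ voters are within total variation $ne^{-d\tau^2/2}$ of data in which every answer is $0$. Distinguishing two distributions with error probability at most $1/4$ requires total variation at least $1/2$. Hence $2ne^{-d\tau^2/2}\ge1/2$. ∎

## 7. A consequence for social choice

**Corollary 8.** Fix $\varepsilon$ and a continuous function $\Psi:[-1,1]^\ell\to\mathbb R$. With two random comparisons each, $O_{\Psi,\varepsilon}(d+\log(1/\delta))$ voters suffice to estimate
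$$\mathbb E_\Theta\,\Psi(\langle\theta,\phi_1\rangle,\dots,\langle\theta,\phi_\ell\rangle)$$
within $\varepsilon$, simultaneously for all candidates $\phi_1,\dots,\phi_\ell$ in the unit ball, with probability at least $1-\delta$.

*Proof.* Approximate $\Psi$ uniformly within $\varepsilon/2$ by a polynomial, of degree $k$ say, whose absolute coefficients sum to at most $B\ge1$. Neither $k$ nor $B$ depends on $d$. A monomial of degree $j$ has expectation $\langle M_j,\phi_{i_1}\otimes\cdots\otimes\phi_{i_j}\rangle$. By Theorem 1, estimate each of $M_1,\dots,M_k$ within $\varepsilon/(2B)$, with failure probability $\delta/k$. ∎

Taking $\Psi=\max$ gives a committee of fixed size whose top-choice welfare is within $2\varepsilon$ of optimal, from a number of voters linear in $d$. The committee guarantee of [1] uses moments up to an order proportional to $d/\varepsilon$. Taking $\Psi(x)=\log\max\{x,a\}$ gives the same conclusion for Nash welfare when utilities are at least $a>0$.
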